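\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{{\bf p}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{The Maximum Entropy of a Function of a Random Variable: Accuracy versus Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cicalese, Gargano and Vaccaro located the largest entropy $H(f(X))$, over all functions $f$ with $m$ values, in an efficiently computable interval of width $0.086$. We replace this width by $\eps/m$, for any $\eps>0$, in time $2^{\tilde O(1/\eps)}$ times a polynomial. In polynomial time the width becomes $1/(m\log^{1-o(1)}m)$. Under the Exponential Time Hypothesis, neither the exponent of $1/\eps$ nor that of $\log m$ can be improved. The results extend to R\'enyi entropies, and they settle a question of Chen, Tao and Verschae on load balancing. The main tool is an algorithm for integer programs with few dense rows and arbitrarily many light ones.
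\end{abstract}

\section{The Problem}

Let $X$ be a random variable with $n$ values and distribution $\p=(p_1,\ldots,p_n)$. For $2\le m<n$, let $\FF_m$ be the family of functions from the alphabet of $X$ onto a set of $m$ elements. We study
\[
H^*=\max_{f\in\FF_m}H(f(X)).
\]
Cicalese, Gargano and Vaccaro \cite{CGV} proved that
\begin{equation}\label{old}
H^*\in[H(R_m(\p))-\alpha,\;H(R_m(\p))],\qquad \alpha=1-\frac{1+\ln\ln2}{\ln 2}<0.08608,
\end{equation}
where the distribution $R_m(\p)$ keeps the largest masses of $\p$ and spreads the remaining mass evenly. They showed that Huffman merging reaches the lower end of this interval and at least $\frac{10}{11}H^*$, and that computing $H^*$ is strongly NP-hard. They also determined the corresponding minimum exactly.

The constant $\alpha$ cannot be lowered while $H(R_m(\p))$ remains the upper end. Indeed, if $\p$ is uniform and $m<n\le2m$, then $H(R_m(\p))=\log m$ and $H^*=\log n-2(n-m)/n$, and the difference tends to $\alpha$ as $n/m\to2\ln2$. A narrower interval must therefore have a different endpoint. Our purpose is to determine how narrow an interval for $H^*$ can be computed in a given time.

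\section{The Results}

We write $\log$ for the logarithm in base 2. All inputs are rational, $\poly$ denotes a polynomial in the input length, and $\tilde O$ hides polylogarithmic factors.

\begin{theorem}\label{main}
For any $\p$, any $2\le m<n$ and any $0<\eps\le1/2$, one can deterministically construct, in time $2^{O(\eps^{-1}\log^{13}(1/\eps))}\cdot\poly$, a function $g\in\FF_m$ such that
\begin{equation}\label{new}
H^*\in\Bigl[H(g(X)),\;H(g(X))+\frac{\eps}{m}\Bigr]
\qquad\text{and}\qquad
H(g(X))\ge\Bigl(1-\frac{\eps}{m}\Bigr)H^*.
\end{equation}
\end{theorem}

Taking $\eps=\min\{1/2,(\log\log m)^{13}/\log m\}$ gives the following.

\begin{corollary}\label{cor1}
For $m\ge4$, the value $H^*$ can be approximated in polynomial time with additive error at most $(\log\log m)^{13}/(m\log m)$.
\end{corollary}

Both statements are nearly best possible. Recall that the Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$ \cite{IPZ}.

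\begin{theorem}\label{hard}
Fix $0<\gamma<1$, and consider deterministic algorithms that approximate $H^*$ additively.
\begin{enumerate}
\item[(i)] Under ETH, error $\eps/m$ cannot be guaranteed in time $2^{O(\eps^{-1+\gamma})}\cdot\poly$. This holds even if $m=\lceil\eps^{-\kappa}\rceil$ for any fixed $\kappa\ge1$.
\item[(ii)] Under ETH, error $1/(m\log^{1+\gamma}m)$ cannot be guaranteed in polynomial time.
\item[(iii)] Unless $P=NP$, error $m^{-1-\gamma}$ cannot be guaranteed in polynomial time.
\end{enumerate}
\end{theorem}

Thus, under ETH, the best error achievable in polynomial time is $1/(m\log^{1+o(1)}m)$. We do not determine the lower order factors, and we make no claim that our algorithm is practical.

Let us compare with earlier work. Sason \cite{Sason} extended (\ref{old}) to R\'enyi entropies, with the same constant in the Shannon case. Strong NP-hardness does not exclude approximation schemes that are slow in the accuracy. In fact our problem is one of balancing machine loads under a convex cost, and the methods of \cite{AAWY,JKV} achieve any constant error. We claim no novelty for that.

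The strongest results known to us are those of Chen, Tao and Verschae \cite{CTV}. They treat the sum of the $\beta$-th powers of the loads, $\beta>1$, where relative error plays the role of our additive error. They reach error $\delta$ in time $2^{\tilde O(\delta^{-1/2})}+\poly$, which they prove essentially optimal for $m\approx\delta^{-1/2}$, and in polynomial time when $m=\Omega(\delta^{-1}\log^2(1/\delta))$. Hence their polynomial time error is $O(\log^2m/m)$, and for error $1/m$ their time bound is $2^{\tilde O(\sqrt m)}+\poly$. They leave open the complexity for $m=\Theta(\delta^{-\theta})$ with $1/2<\theta\le1$. Corollary \ref{cor2} below settles it.

Theorem \ref{main} rests on the next result, which we prove in Section \ref{sec:ip}.

\begin{theorem}\label{ip}
Let $r$ exceed a suitable absolute constant, and let $B$ be a matrix with the following properties.
\begin{enumerate}
\item[(a)] The entries in the first $r$ rows (the \emph{head}) have absolute value at most $r$.
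\item[(b)] In the other rows (the \emph{tail}), the absolute values in each column sum to at most $1/2$.
\item[(c)] The columns are given partitioned into at most $r^{10}$ classes, each of Euclidean diameter at most $1/r$.
\end{enumerate}
There is a deterministic algorithm with running time $2^{O(r\log^2r)}\cdot\poly$ that, whenever $By=b$ has a nonnegative integer solution, finds a nonnegative integer vector $z$ with $\|Bz-b\|_\infty=O(\log^8r)$.
\end{theorem}

Without a tail, integer programs of this kind can be solved exactly in comparable time \cite{EW}. Without a head, the statement is the Beck--Fiala theorem \cite{BF}. Combining the two is the difficulty, since rounding a fractional solution directly may leave errors polynomial in $r$ in the head.

\section{Some Applications}

\subsection{Clustering and approximation of distributions}
We take two applications from \cite{CGV}. Since $I(X;f(X))=H(f(X))$, Theorem \ref{main} gives a clustering into $m$ classes that retains all but $\eps/m$ bits of the largest possible information.

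Next, let ${\tt D}$ be Vidyasagar's distance between distributions on alphabets of different sizes \cite{V12}. If ${\bf q}$ is the distribution of some $f(X)$, then ${\tt D}(\p,{\bf q})=H(\p)-H({\bf q})$, and a closest $m$-point distribution to $\p$ is of this form \cite{V12}. So the distribution of $g(X)$ is within $\eps/m$ of the minimum distance, where \cite{CGV} had $0.08608$.

\subsection{R\'enyi entropy and load balancing}
For $\beta>0$, $\beta\ne1$, let $H_\beta({\bf q})=(1-\beta)^{-1}\log\sum_iq_i^\beta$. The following is proved in Section \ref{sec:renyi}.

\begin{corollary}\label{cor2}
Fix a rational $\beta>0$, $\beta\ne1$. The additive bound of Theorem \ref{main}, and Theorem \ref{hard}, hold with $H_\beta$ in place of $H$. For $\beta>1$ they also hold, with relative error in place of additive error, for minimizing the sum of the $\beta$-th powers of the loads of $m$ identical machines.

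In particular, let $m=\Theta(\delta^{-\theta})$. For $1/2\le\theta<1$, a $(1+\delta)$-approximate schedule can be found in time $2^{\tilde O(\delta^{-(1-\theta)})}\cdot\poly$, and under ETH the exponent $1-\theta$ is optimal. For $\theta=1$ it can be found in polynomial time.
\end{corollary}

\subsection{Additional relations}
Up to normalization, the error $\eps/m$ is a fraction $\eps$ of the cost of one badly filled class, however many classes there are. Bin packing behaves differently: there, no additive constant is achievable unless $P=NP$ \cite{DA,OAI}. A variant of our problem, with contiguous classes and an entropy budget, is studied in \cite{BV}.

\section{The Proof of Theorem \ref{main}}\label{sec:main}

The plan is as follows. We rephrase the problem as one of balancing loads. We show that the optimal cost changes little when the list of sizes is replaced by one with nearly the same majorization sums. Such approximate agreement can be expressed by an integer program to which Theorem \ref{ip} applies.

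\subsection{Balancing loads}
An \emph{assignment} $f$ places items of sizes $a_j\ge0$ into $m$ bins. The \emph{load} $L_i$ is the total size in bin $i$, and the \emph{cost} is $\sum_i\varphi(L_i)$, for a convex function $\varphi$. We may ignore surjectivity: when $n>m$, moving an item from a shared bin to an empty one never increases the cost.

Call an assignment \emph{stable} if no move of one item, and no exchange of two items, transfers an amount $x$ with $0<x<L_i-L_{i'}$ from a bin $i$ to a bin $i'$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(a)] Some assignment of minimum cost is stable. If there are $N$ items, with sizes in $[0,2]$ that are multiples of $1/U$, then any assignment can be made stable in time polynomial in $N,m,U$ without increasing its cost.
\item[(b)] In a stable assignment, $a_j>a_k$ implies $L_{f(j)}-L_{f(k)}\le a_j-a_k$, and $a_j>0$ implies $L_{f(j)}-\min_iL_i\le a_j$.
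\item[(c)] If the sizes are at most $1$ and sum to $m$, then all loads of a stable assignment lie in $[1/2,2]$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A transfer as above does not increase the cost, by convexity. It lowers $\sum_iL_i^2$ by $2x(L_i-L_{i'}-x)>0$, which is at least $2/U^2$ when the sizes are multiples of $1/U$. This gives (a), and (b) restates the definition. For (c), suppose that the largest load $L$ exceeds $1$. Its bin has two positive items, one of size at most $L/2$. By (b), $L/2\le\min_iL_i\le1$.
\end{IEEEproof}

\begin{proposition}\label{balance}
Let $\varphi(x)$ be $x\ln x$, or $x^\beta$ with $\beta>1$, or $-x^\beta$ with $0<\beta<1$, for a fixed rational $\beta$. Given $n$ sizes in $[0,1]$ with sum $m$, an assignment whose cost exceeds the minimum by at most $\eps$ can be found in time $2^{O(\eps^{-1}\log^{13}(1/\eps))}\cdot\poly$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem \ref{main} from Proposition \ref{balance}]
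Regard the $p_j$ as items and take $\varphi(x)=x\ln x$. Suppose that the largest item is at least the average load. In a stable assignment it is the only positive item of its bin, since a second item of size $x>0$ would make that load exceed the smallest load by more than $x$. We remove this item and its bin, and repeat. If one bin or no positive item is left, we have found an optimum.

Otherwise let $\mu$ be the final average load. The average never increases, so $\mu\le1/m$ and every removed item is at least $\mu$. The remaining items are smaller than $\mu$, and we divide them by $\mu$. In terms of the scaled loads,
\[
H(f(X))=\text{constant}-\mu\log e\sum_iL_i\ln L_i .
\]
Proposition \ref{balance}, with $\eps/8$, loses at most $\eps\mu/4\le\eps/m$ bits. By Lemma \ref{stable}(c), some optimal distribution ${\bf q}$ has all its $m$ masses at least $\mu/2$. Hence $H^*\ge1-\max_iq_i\ge m\mu/4$, and the loss is also at most $\eps H^*/m$.
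\end{IEEEproof}

\subsection{Comparing two lists of sizes}
Write $x_+=\max\{x,0\}$. For two lists $a,a'$ of sizes, define
\[
\Delta(a,a')=\max_{t\ge0}\Bigl|\sum_j(a_j-t)_+-\sum_j(a'_j-t)_+\Bigr|.
\]
This quantity is unchanged if we append zeros to either list, or the same items to both. The next lemma uses summation by parts along a sorted solution, an idea that appears in \cite{CTV}.

\begin{lemma}\label{transfer}
Let $\varphi$ be convex, with $|\varphi'|\le1$ and $\varphi'$ 1-Lipschitz. Let $a,a'$ be lists of at most $N$ multiples of $1/U$ in $[0,2]$, and let $\eta>0$. From any assignment of $a$ one can compute, in time polynomial in $N,m,U,1/\eta$, an assignment of $a'$ whose cost is larger by at most $7\Delta(a,a')+\eta$.
\end{lemma}
\begin{IEEEproof}
Pad both lists with zeros to length $N$ and sort them in nonincreasing order. Put $\Delta=\Delta(a,a')$, $\delta_j=a'_j-a_j$ and $S_k=\sum_{j\le k}\delta_j$. Since
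\[
a_1+\cdots+a_k=\min_{t\ge0}\Bigl\{kt+\sum_j(a_j-t)_+\Bigr\},
\]
and likewise for $a'$, we have $|S_k|\le\Delta$ for all $k$.

Let $T=\lceil2N^2/\eta\rceil$. We pass from $a$ to $a'$ in $T$ steps, each adding $\delta_j/T$ to item $j$. The current list $x$ stays sorted and consists of multiples of $1/(UT)$. Before each step we make the assignment stable. By Lemma \ref{stable}(b), after permuting items of equal size we have $L_{f(j)}-L_{f(j+1)}\le x_j-x_{j+1}$ for all $j<N$.

The numbers $h_j=\varphi'(L_{f(j)})$ therefore satisfy $\sum_j(h_j-h_{j+1})_+\le x_1-x_N\le2$. Hence
\[
\sum_{j<N}|h_j-h_{j+1}|=2\sum_{j<N}(h_j-h_{j+1})_+-(h_1-h_N)\le6,
\]
and so
\[
\sum_jh_j\delta_j=S_Nh_N+\sum_{k<N}S_k(h_k-h_{k+1})\le7\Delta .
\]
By Taylor's formula, the step raises the cost by at most $7\Delta/T+\frac12(2N/T)^2$. Summing over the $T$ steps proves the claim.
\end{IEEEproof}

\subsection{The proof of Proposition \ref{balance}}
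Let $K$ be a large integer, to be chosen at the end, and let $U$ be the least power of 2 with $U\ge nK^3$.

\emph{Normalization.} Outside $[1/4,3]$ replace $\varphi$ by its tangent lines at $1/4$ and $3$. This does not increase the minimum cost. After dividing by a constant, $\varphi$ satisfies the hypotheses of Lemma \ref{transfer}, and $|\varphi|\le1$ on $[0,2]$.

Round the partial sums of the sizes down to multiples of $1/U$. The new sizes lie in $[0,1]$, sum to $m$, and differ from the old ones by less than $1/U$ each. Thus all costs change by at most $n/U\le1/K$. An assignment that is stable for the new sizes has its original loads in $[1/4,3]$, where $\varphi$ was not modified. It is therefore enough to find a stable, nearly optimal assignment for the new sizes and the new $\varphi$. We discard items of size zero and call the resulting list $a$.

\emph{The columns.} We describe each bin by a tree, so that every column involves only three numbers. (Columns that merge items are also used in \cite{JKV}.) Let $h=1+\log U$. A \emph{column} is a tuple $c=(\ell,u,v,w)$, where the \emph{level} $\ell$ lies in $\{0,\ldots,h\}$ and $u,v,w$ are nonnegative multiples of $1/U$ with
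\[
v>0,\qquad u,w\le2^{-\ell},\qquad\sigma(c):=u+v+w\le2^{1-\ell}.
\]
There are $O(U^3\log U)$ columns, and those of level $h$ have $u=w=0$.

A nonnegative integer vector $z$, indexed by the columns, defines the following lists, in which column $c$ is counted $z_c$ times.
\begin{itemize}
\item For $1\le\ell\le h$, the list $P_\ell$ consists of the values $\sigma(c)$ of the columns of level $\ell$, and $Q_\ell$ consists of the values $u$ and $w$ of the columns of level $\ell-1$.
\item The list $P_0$ is $a$, and $Q_0$ consists of the values $v$ of all columns.
\end{itemize}
The entries of $P_\ell$ and $Q_\ell$ lie in $[0,2^{1-\ell}]$. Put
\[
G_\ell(t)=\sum_{x\in P_\ell}(x-t)_+-\sum_{x\in Q_\ell}(x-t)_+ ,
\]
which is an affine function of $z$.

Take a stable optimal assignment. Its bins are nonempty and have load at most $2$. Any nonempty set of items of total size at most $2^{1-\ell}$ splits into one item, of size $v$, and two possibly empty sets of total sizes $u,w\le2^{-\ell}$: order the items and cut at the one where the running sum first reaches half the total. Apply this recursively to each bin, starting at level $0$, and record the columns used. We obtain a vector $y$ for which every $G_\ell$ vanishes and whose $m$ columns of level $0$ give the optimal loads.

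\emph{The rows.} For an interval $J$, let $\partial_JG$ be the value of $G$ at the midpoint of $J$ minus the average of its values at the endpoints. For each $\ell$ we impose
\begin{itemize}
\item the equation $G_\ell(0)=0$, which is said to have \emph{depth} $\ell$;
\item the equation $\partial_JG_\ell=0$, of \emph{depth} $k$, for every dyadic interval $J\subseteq[0,2^{1-\ell}]$ of length $2^{1-k}>1/U$.
\end{itemize}
The function $G_\ell$ vanishes from $2^{1-\ell}$ on and is linear between consecutive multiples of $1/U$. Successive bisection therefore gives
\begin{equation}\label{bisect}
\Delta(P_\ell,Q_\ell)\le|G_\ell(0)|+\sum_{k\ge\ell}\ \max_{|J|=2^{1-k}}|\partial_JG_\ell| .
\end{equation}
We multiply every equation of depth $k$ by $K(k+1)^3$. We add two more equations, each multiplied by $K$:
\[
\sum_{c\text{ of level }0}z_c=m,\qquad\sum_{c\text{ of level }0}\hat\varphi(\sigma(c))z_c=\Phi .
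\]
Here $\hat\varphi$ is a multiple of $1/U$ within $1/U$ of $\varphi$, and $\Phi$ is a parameter. Call this system $Bz=b$. The vector $y$ solves it for some multiple $\Phi$ of $1/U$ in $[-2m,2m]$ that exceeds the minimum cost by at most $m/U\le1/K$.

\emph{The hypotheses of Theorem \ref{ip}.} A column contributes at most four numbers to the lists. Before scaling, a number $x$ in $P_\ell$ or $Q_\ell$ contributes $x\le2^{1-\ell}$ to $|G_\ell(0)|$. At each depth $k$ it affects $\partial_JG_\ell$ only if $x$ is interior to $J$, and then by at most $|J|/4$. So the absolute entries of a column in the rows of depth $k$ sum to at most $10K(k+1)^32^{-k}\le80K$.

Let $k_0$ be least such that $\sum_{k>k_0}10K(k+1)^32^{-k}\le1/2$, and put $r=2^{k_0+3}=\Theta(K\log^3K)$. There are at most $2^{k_0+2}$ rows of depth at most $k_0$. These rows and the two added ones, padded with zero rows, form the head. Conditions (a) and (b) hold for large $K$.

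For (c), put $\xi=K^{-3}$. The columns with $2^{1-\ell}\le\xi$ form one class. The others are classified by $\ell$ and by the integer parts of $u/\xi$, $v/\xi$, $w/\xi$. This makes $O(K^9\log K)\le r^{10}$ classes. Changing a number in a list by at most $3\xi$ affects at most three rows of each depth $k$, each by $O(\min\{\xi,2^{-k}\})$ before scaling. The number $0$ contributes nothing, which takes care of the first class. The cost row changes by at most $K(3\xi+2/U)$. Hence each class has diameter
\[
O\Bigl(K\sum_k(k+1)^3\min\{\xi,2^{-k}\}\Bigr)=O(K^{-2}\log^4K)\le1/r .
\]

\emph{Building the assignment.} Run the algorithm of Theorem \ref{ip} for every candidate $\Phi$. Take the smallest $\Phi$ for which it returns a vector $z$ within its error bound $E=O(\log^8K)$. For large $K$ we have $E<K$, so $z$ has exactly $m$ columns of level $0$. By (\ref{bisect}),
\begin{equation}\label{sumdelta}
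\sum_{\ell=0}^h\Delta(P_\ell,Q_\ell)\le\frac EK\sum_{k\ge0}\Bigl(\frac1{(k+1)^3}+\frac1{(k+1)^2}\Bigr)\le\frac{3E}K .
\end{equation}
In particular $Q_0$ has sum at most $m+3$. Thus $\|z\|_1\le U(m+3)$, and all lists have polynomial length.

Start with $m$ bins, each holding one item $\sigma(c)$ for a column $c$ of level $0$. The cost exceeds the minimum cost of $a$ by at most $(E+2)/K$. For $\ell=1,\ldots,h$ do the following.
\begin{enumerate}
\item Split each item that represents a column of level $\ell-1$ into its parts $u,v,w$, within its bin. No load changes.
\item Use Lemma \ref{transfer} to replace the items of $Q_\ell$ by those of $P_\ell$. The new items represent the columns of level $\ell$.
\end{enumerate}
The list of items is now $Q_0$. Use Lemma \ref{transfer} once more to replace it by $P_0=a$, and make the result stable. With $\eta=1/(K(h+1))$ in each use of the lemma, (\ref{sumdelta}) shows that the final cost exceeds the minimum by $O(E/K)$.

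Choosing $K=\Theta(\eps^{-1}\log^8(1/\eps))$ makes the total error at most $\eps$ and gives $r\log^2r=O(\eps^{-1}\log^{13}(1/\eps))$. \hfill$\blacksquare$

\section{The Proof of Theorem \ref{ip}}\label{sec:ip}

We shall guess a small set $D$ of columns that a solution uses many times. Changing the multiplicities of these columns will absorb the errors made in rounding all the others. The obstructions to doing so are captured by at most $|D|$ integrality constraints, which we impose before rounding.

For a countable set $A$ of vectors, put $\rho_s(A)=\sum_{v\in A}e^{-\pi\|v\|^2/s^2}$. The dual $\LL^*$ of a lattice $\LL$ is taken inside its span, and the zero lattice has determinant $1$. We use the following known facts.
\begin{enumerate}
\item[(F1)] (Reverse Minkowski theorem \cite{RS}.) If $\LL$ has rank at most $d$ and all its sublattices have determinant at least $1$, then $\rho_{1/t}(\LL\setminus\{0\})\le1/2$ for $t=10(\log d+2)$.
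\item[(F2)] (Poisson summation; see \cite{Ba93}.) Let $w$ be drawn from $\LL^*$ with probability proportional to $e^{-\pi s^2\|w\|^2}$. For $t\in\spn\LL$,
\[
\rho_s(\LL+t)=\rho_s(\LL)\,\mathbb E\cos(2\pi\langle w,t\rangle).
\]
Hence $\rho_s(\LL+t)\le\rho_s(\LL)$ for every $t$. Completing the square then gives, for a unit vector $u$ and $\theta\ge0$,
\begin{equation}\label{tail}
\rho_s(\{v\in\LL+t:|\langle v,u\rangle|\ge\theta\})\le2e^{-\pi\theta^2/s^2}\rho_s(\LL).
\end{equation}
\item[(F3)] (\cite{Ba98} with \cite{LSV}.) For vectors $v_c\in\mathbb R^k$ of norm at most $1$ and reals $x_c$, there are $z_c\in\{\lfloor x_c\rfloor,\lceil x_c\rceil\}$ with $\|\sum_c(z_c-x_c)v_c\|_\infty=O(\sqrt{\log2k})$.
\item[(F4)] (\cite{Len,Kan}; see also \cite{Dad12}.) A closest vector problem of rank $k$, and a mixed integer linear program with $k$ integer variables, can be solved in time $2^{O(k\log k)}\cdot\poly$.
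\end{enumerate}

Set
\[
d=\lceil17r\log r\rceil,\qquad s=30(\log d+2)\log r,\qquad M=\lceil2s\log r\rceil=O(\log^3r).
\]
Choose a \emph{representative} column in each class. The \emph{weight} of a class in a vector $y$ is the sum of $y_c$ over the class.

\subsection{Making multiplicities large}
The first lemma uses the pigeonhole method of \cite{Beck,ES}.

\begin{lemma}\label{mult}
If $By=b$ has a nonnegative integer solution, then there are nonnegative integer vectors $y^0,y^1$ with $\|B(y^0+y^1)-b\|_\infty=O(M^2\log^2r)$ such that:
\begin{itemize}
\item $y^0$ is supported on at most $240r\log r$ representatives and has entries below $M$;
\item every class has weight $0$ or at least $M$ in $y^1$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Call a class \emph{thin} if its weight in $y$ is between $1$ and $M-1$. Suppose there are $k\ge240r\log r$ thin classes, and pick in each one a column with $y_c\ge1$.

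Consider the head rows, and the tail rows whose absolute entries on the picked columns sum to more than $240\log r$. These are at most $r+k/(240\log r)$ rows. For each subset of the picked columns, record the integer parts of its sums in these rows. Each integer part takes at most $2rk+2\le r^{12}$ values, so there are at most $2^{k/10}$ records. Thus $2^{0.9k}$ subsets share a record.

A Hamming ball of radius $k/4$ has at most $2^{0.82k}$ points, so two of these subsets differ in more than $k/4$ columns. The difference $\chi$ of their indicator vectors has entries in $\{-1,0,1\}$ and satisfies $\|B\chi\|_\infty\le240\log r$. Both $y+\chi$ and $y-\chi$ are nonnegative.

Let $\Pi=\sum_in_i(M-n_i)_+$, where the $n_i$ are the class weights. Averaged over the two signs, replacing $y$ by $y\pm\chi$ lowers $\Pi$ by $\|\chi\|^2\ge k/4\ge\Pi/M^2$. Take the better sign and repeat. Initially $\Pi\le r^{10}M^2$, so after $O(M^2\log r)$ steps fewer than $240r\log r$ thin classes remain.

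Move the weight of each remaining thin class to its representative. By (c), this changes $By$ by $O(M\log r)$. These representatives give $y^0$, and the rest is $y^1$.
\end{IEEEproof}

\subsection{The absorbing columns}
For a column $c$, let $g_c=(e_c,B_c)$ be the unit vector $e_c$ followed by the column itself. These vectors are linearly independent. For a set $D$ of columns, let $\LL(D)$ be the lattice generated by $\{g_c:c\in D\}$. Call a lattice $\MM$ \emph{fine} if every sublattice $\NN$ of $\MM^*$ has $\det\NN\ge3^{-\rank\NN}$.

\begin{lemma}\label{absorb}
Every set $Y$ of representatives has a subset $D$ with $|D|\le d$ and the following property. For each $c\in Y$ there is a fine sublattice $\MM_c$ of $\LL(D)$ with $\dist(g_c,\LL(D)+\spn\MM_c)<3/2$.
\end{lemma}
\begin{IEEEproof}
Put $\psi(\MM)=2^{-\rank\MM}\det\MM$, and let $\Psi(D)$ be the minimum of $\psi$ over the sublattices of $\LL(D)$. Since $\Psi(\emptyset)=1$, we can choose $D\subseteq Y$ maximal under inclusion subject to $\Psi(D)\ge(3/4)^{|D|}$.

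Let $A$ and $T$ be the head and the tail of the columns in $D$. By Hadamard's inequality, (a) and (b),
\[
(\det\LL(D))^2=\det(I+A^\top A+T^\top T)\le\det(I+AA^\top)\det(I+T^\top T)\le r^{13r}e^{|D|/4}.
\]
As $\Psi(D)\le2^{-|D|}\det\LL(D)$, we get $(3/2)^{|D|}\le r^{6.5r}e^{|D|/8}$. Hence $|D|\le d$.

For $c\in D$ take $\MM_c=\{0\}$. For $c\in Y\setminus D$, maximality gives a sublattice $\MM'$ of $\LL(D\cup\{c\})$ with $\psi(\MM')<\frac34\Psi(D)$. It is not contained in $\LL(D)$. Put $\MM_c=\MM'\cap\LL(D)$. Then $\MM'=\MM_c\oplus\mathbb Zv$, where $v=kg_c-\lambda$ for some integer $k\ge1$ and some $\lambda\in\LL(D)$. Let $\tau=\dist(v,\spn\MM_c)$. Looking at the coordinate $e_c$ shows that $\tau\ge k$. Moreover,
\[
\frac\tau2\,\psi(\MM_c)=\psi(\MM')<\frac34\Psi(D)\le\frac34\psi(\MM_c).
\]
Therefore $\tau<3/2$, so $k=1$, which proves the distance bound. Since $\tau\ge1$, we also get $\psi(\MM_c)<\frac32\Psi(D)$.

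It remains to show that $\MM_c$ is fine. It suffices to consider a primitive sublattice $\NN$ of $\MM_c^*$, of rank $j\ge1$. The lattice $\MM_c\cap\NN^\perp$ has rank $\rank\MM_c-j$ and determinant $\det\MM_c\cdot\det\NN$. Thus
\[
2^j\det\NN\cdot\psi(\MM_c)\ge\Psi(D)>\tfrac23\psi(\MM_c),
\]
and $\det\NN>\frac23\,2^{-j}\ge3^{-j}$.
\end{IEEEproof}

The lattices $\MM_c$ need not be computed. We compute instead one subspace that contains all of them. The idea of locating such a subspace through the Gaussian distribution on the dual lattice is due to Dadush \cite{Dad19}.

\begin{lemma}\label{subspace}
Let $|D|\le d$ and $\LL=\LL(D)$. In time $2^{O(r\log^2r)}\cdot\poly$ one can compute a subspace $V$, spanned by vectors of $\LL^*$, such that $W=V^\perp\cap\spn\LL$ has the following properties.
\begin{enumerate}
\item[(i)] $W$ contains every fine sublattice of $\LL$.
\item[(ii)] For every $t\in\LL+W$ and every set $I$ of at most $r^2$ coordinates, some point of $\LL+t$ has all its coordinates in $I$ at most $M/2$ in absolute value.
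\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $P$ be the distribution on $\LL^*$ in (F2), and let $\MM$ be a fine sublattice of $\LL$. Orthogonal projection onto $\spn\MM$ maps $\LL^*$ into $\MM^*$. A nonempty fibre, over a point $w_0$, has the form $w_0+u+(\LL^*\cap\MM^\perp)$ with $u\perp\MM$. By (F2), its probability is at most $e^{-\pi s^2\|w_0\|^2}$. Now apply (F1) to $3\MM^*$, and use $\sum x_i^k\le(\sum x_i)^k$ with $k=\log^2r$. This gives
\begin{equation}\label{bad}
P(w\not\perp\MM)\le\rho_{1/s}(\MM^*\setminus\{0\})\le2^{-\log^2r}\le\frac1{20d}.
\end{equation}

Let $\Xi$ be the set of $w\in\LL^*$ with $|\langle w,g_c\rangle|\le r^2$ for all $c\in D$. It has $Z=(2r^2+1)^{|D|}$ elements. Since $\|g_c\|\le r^2$, inequality (\ref{tail}) for $\LL^*$ with parameter $1/s$ gives $P(\Xi)\ge1-2de^{-\pi s^2}\ge0.99$.

Put $N_0=100dZ$. Form a list in which each $w\in\Xi$ occurs $n_w$ times, where
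\[
N_0P(w\mid\Xi)-2\le n_w\le N_0P(w\mid\Xi).
\]
Such integers can be found by computing the Gaussian weights approximately. Repeat the following $10Z$ times: delete from the list a basis of the span of its current entries. Let $V$ be the span of what remains.

By (\ref{bad}), at most $10Z$ entries of the initial list are not orthogonal to $\MM$. As long as one of them remains, every basis contains one. So none is left at the end. Since the construction does not depend on $\MM$, this proves (i).

At least $N_0-2Z-10dZ\ge0.88N_0$ entries remain, whence $P(V)\ge3/4$. If $t\in\LL+W$, then $\langle w,t\rangle$ is an integer for all $w\in\LL^*\cap V$. So (F2) gives $\rho_s(\LL+t)\ge\rho_s(\LL)/2$. By (\ref{tail}), the points of $\LL+t$ that have a coordinate in $I$ of absolute value at least $s\log r$ have total mass at most $2r^2e^{-\pi\log^2r}\rho_s(\LL)<\rho_s(\LL)/2$. This proves (ii).
\end{IEEEproof}

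\subsection{The algorithm}
Let $y^0,y^1$ be given by Lemma \ref{mult}. Let $D$ be given by Lemma \ref{absorb}, applied to the representatives of the classes of positive weight in $y^1$. In the class of each $c\in D$, rearrange $y^1$ so that $y^1_c\ge M$. This changes $By^1$ by $O(Md/r)$. So we still have $\|B(y^0+y^1)-b\|_\infty\le E_1$, for an explicit $E_1=O(M^2\log^2r)$.

There are $2^{O(r\log^2r)}$ possibilities for the pair $(y^0,D)$. The algorithm tries them all and checks each result. We describe it for the correct pair, with $\LL$, $V$ and $W$ as in Lemma \ref{subspace}.

\emph{Step 1: a mixed integer program.} Let $\pi_V$ be the orthogonal projection onto $V$. Since $V$ is spanned by dual vectors, $\pi_V\LL$ is a lattice, of rank at most $d$. For each column $c$ find $\lambda_c\in\LL$ and $\omega_c\in W$ that minimize the norm of
\[
v_c=g_c-\lambda_c-\omega_c .
\]
This is a closest vector problem in $\pi_V\LL$. For $c\in D$ take $\lambda_c=g_c$ and $\omega_c=0$. Call $c$ \emph{admissible} if $\|v_c\|\le3$.

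Every column $c$ in the support of $y^1$ is admissible. Indeed, its representative $\bar c$ has $\dist(g_{\bar c},\LL+W)<3/2$ by Lemmas \ref{absorb} and \ref{subspace}(i), and $\|g_c-g_{\bar c}\|\le\sqrt{2+r^{-2}}<3/2$.

Now find a real vector $x\ge0$, supported on admissible columns, such that
\begin{equation}\label{milp}
x_c\ge M\ \ (c\in D),\qquad\|B(y^0+x)-b\|_\infty\le E_1,\qquad\sum_cx_c\lambda_c\in\LL+W .
\end{equation}
The last condition says that $\sum_cx_c\pi_V\lambda_c\in\pi_V\LL$, so it needs at most $d$ integer variables. The vector $y^1$ is feasible, and (F4) finds a solution.

\emph{Step 2: rounding most coordinates.} We use the method of \cite{BF}. Let $S$ be the set of columns $c\notin D$ for which $x_c$ is not an integer. Call a tail row \emph{active} if its absolute entries on $S$ sum to more than $1$. By (b), at most $|S|/2$ rows are active.

If $|S|>2(r+d)$, some nonzero direction supported on $S$ preserves the head rows, the active rows and $\sum_cx_c\pi_V\lambda_c$. Move $x$ in that direction until one more coordinate becomes an integer, update $S$, and repeat. Each coordinate stays between the floor and the ceiling of its initial value. So a row changes by at most $1$ in total after it ceases to be active. We end with $|S|\le2(r+d)$, and (\ref{milp}) holds with $E_1+1$ in place of $E_1$.

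\emph{Step 3: rounding the rest.} Let $I$ consist of the coordinates $e_c$ with $c\in S\cup D$, the head rows, and the tail rows whose absolute entries on $S\cup D$ sum to more than $1$. Then $|I|\le r^2$.

By (F3) there are $z_c\in\{\lfloor x_c\rfloor,\lceil x_c\rceil\}$, for $c\in S$, such that the coordinates in $I$ of $\sum_{c\in S}(z_c-x_c)v_c$ are $O(\sqrt{\log r})$, and hence at most $M/2$, in absolute value. Put $z_c=x_c$ outside $S\cup D$, and let
\[
t=\sum_{c\in S}(z_c-x_c)(\lambda_c+\omega_c)-\sum_{c\in D}x_cg_c .
\]
Modulo the group $\LL+W$, the vector $t$ equals $-\sum_cx_c\lambda_c$, because $x_c$ is an integer outside $S\cup D$. So $t\in\LL+W$ by (\ref{milp}). Lemma \ref{subspace}(ii) now gives integers $z_c$, for $c\in D$, such that the coordinates in $I$ of $t+\sum_{c\in D}z_cg_c$ are at most $M/2$ in absolute value. Therefore the coordinates in $I$ of
\[
(z-x,\;B(z-x))=\sum_c(z_c-x_c)g_c=\sum_{c\in S}(z_c-x_c)v_c+\Bigl(t+\sum_{c\in D}z_cg_c\Bigr)
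\]
are at most $M$ in absolute value.

In particular $|z_c-x_c|\le M$ on $S\cup D$. Since $x_c\ge M$ on $D$, the vector $z$ is nonnegative. The tail rows outside $I$ also change by at most $M$. We conclude that
\[
\|B(y^0+z)-b\|_\infty\le E_1+1+M=O(\log^8r).
\]
The algorithm finds such a $z$ by trying the at most $(2M+1)^{|S\cup D|}$ candidates, and returns $y^0+z$. Every step takes time $2^{O(r\log^2r)}\cdot\poly$. \hfill$\blacksquare$

\section{The Proof of Theorem \ref{hard}}\label{sec:hard}

The reduction follows the plan of \cite{CJZ,CTV}: large items leave gaps, chains of small items carry truth values, and Behrend's sphere construction \cite{Beh} makes the relevant sums unique. We give a self-contained version in which satisfiable formulas yield perfectly balanced loads.

\begin{lemma}\label{reduction}
There is a function $m_0(N)=N^{1+o(1)}$ with the following property. Given a 3-CNF formula with $N$ clauses and an integer $m\ge m_0(N)$, one can construct, in time polynomial in $N$ and $m$, an integer $Q\le N^{1+o(1)}$ and more than $m$ positive integer sizes with sum $mQ$ such that:
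\begin{itemize}
\item if the formula is satisfiable, some assignment to $m$ bins has all loads equal to $Q$;
\item otherwise, every assignment has $\sum_i|L_i-Q|=\Omega(N)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
By \cite{Din} and \cite{PY}, the formula can be converted in polynomial time into one with $N'$ clauses, $N\le N'\le N\log^{O(1)}N$, in which each variable occurs $O(1)$ times. Satisfiability is preserved, and in the unsatisfiable case every truth assignment violates $\Omega(N')$ clauses. We may repeat literals so that each clause has exactly three.

\emph{Equations.} All variables take values in $\{0,1\}$, and $\bar x=1-x$. For each clause $l_1\vee l_2\vee l_3$ take new variables $x',x''$ and write the \emph{clause equations}
\[
l_1+l_2+l_3+x'+x''=3,\qquad\bar l_1+\bar l_2+\bar l_3+\bar x'+\bar x''=2 .
\]
Each variable $x$ now has the same number $\omega(x)=O(1)$ of positive and of negative occurrences.

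Let $k=\lceil\sqrt{\log N'}\rceil$. For each occurrence $o$ introduce variables $o_0,\ldots,o_{2k-1}$, with $\omega(o_j)=1$. Replace that occurrence of a literal by $o_{2k-1}$, and add the equations
\[
o_{j-1}+\bar o_j=1\qquad(1\le j\le2k-1).
\]
For each of the two literals $l$ of a variable $x$, add the equation
\[
\omega(x)\,l+\sum_{o\text{ an occurrence of }l}\bar o_0=\omega(x),
\]
which forces these $o_0$ to equal $l$.

In the resulting system every variable $y$ occurs once positively and once negatively, in different equations, both times with coefficient $\omega(y)$. There are $m_0=O(kN')$ equations, each with at most $A=O(1)$ terms. If the formula is satisfiable, the system has a solution. Otherwise every 0/1 vector violates $\Omega(N')$ equations, because each violated clause forces a violation among the equations built for it and for its variables, and each equation serves $O(1)$ clauses.

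\emph{Labels and colours.} Let $q=\lceil(7N')^{1/(k-1)}\rceil$, so that $q=N^{o(1)}$ and $q^k=N^{1+o(1)}$. We give the variables labels in $[q]^k=\{1,\ldots,q\}^k$.

Give the variables $o_0$ distinct labels, so that those belonging to the same $x$ differ only in the first coordinate, and give $x$ one of these labels. Give the variables $o_{2k-1}$ distinct labels, so that those in the same clause equation differ only in the first coordinate. Extend the map from the label of $o_0$ to that of $o_{2k-1}$ to a permutation of $[q]^k$. Every such permutation can be written, in polynomial time, as a product of $2k-1$ permutations of which the $j$-th changes only one fixed coordinate $i_j$ \cite{Ben}. Label $o_j$ by the image of the label of $o_0$ under the first $j$ factors.

The \emph{colour} of $o_j$ consists of $j$ and of the coordinates $1,i_j,i_{j+1}$ of its label, omitting $i_0$ and $i_{2k}$. The colour of $x$ consists of $-1$ and the first coordinate of its label. Number the $N^{o(1)}$ colours consecutively. Two properties hold.
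\begin{enumerate}
\item[(P1)] A variable is determined by its label and its colour.
\item[(P2)] For each equation there is a coordinate $i$ such that the labels of its variables agree outside $i$, and their colours record their $i$-th coordinates.
\end{enumerate}

\emph{Sizes.} A variable $y$ with label $u$ and colour $\nu$ gives two items $y^0$ and $y^1$. The size of $y^e$ is the integer whose digits, from least to most significant, are
\[
e\,\omega(y);\quad u_1,\ldots,u_k;\quad\|u\|^2;\quad\nu,\nu^2,\ldots,\nu^A;\quad1 .
\]
The radix of each position is $A+1$ times the largest digit used there. So no carry occurs when at most $A$ items are added. The top position has place value $R\le N^{1+o(1)}$.

The \emph{target} of an equation is the sum of the items $y^0$ of its variables, plus its right-hand side. If the equation has $j$ terms, its target is below $(j+1)R$.

Suppose that a set of items sums to this target. It has at most $j$ items, so there are no carries, and it has exactly $j$ items. By Newton's identities, the power sums show that its multiset of colours is that of the equation. By (P2), the $i$-th coordinates of the labels then match. Let $u'$ denote a label with coordinate $i$ deleted, and let $u^*$ be the common value of $u'$ in the equation. Summing over the set, we get $\sum u'=ju^*$ and $\sum\|u'\|^2=j\|u^*\|^2$. Hence $\sum\|u'-u^*\|^2=0$. By (P1), the set consists of exactly one item $y^e$ for each variable $y$ of the equation. The lowest digit shows that the equation holds when each literal is given the value $e$ of its item.

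Put $Q=4(A+1)R$. For each equation add a \emph{frame}, an item of size $Q$ minus the target. Add $m-m_0$ further frames of size $Q$. All frames exceed $3Q/4$. The right-hand sides of the equations sum to $\sum_y\omega(y)$, as one sees by setting all variables to $1/2$ and noting that the errors in the clause equations cancel in pairs. So the sizes sum to $mQ$.

\emph{Correctness.} Given a solution of the system, put each frame in its own bin. Add to it, for each literal of its equation, the item whose superscript is the value of that literal. Every item is used once, and all loads equal $Q$.

Conversely, take any assignment. Call an equation \emph{good} if its frame lies in a bin of load $Q$. Such a bin contains no other frame, so its remaining items sum to the target. If both equations of a variable are good, they hold its two different items, and therefore give opposite values to its two literals. Hence a single 0/1 vector satisfies all good equations.

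A bin of load $L\ne Q$ contains at most $|L-Q|$ frames. This is clear for one frame, and $j\ge2$ frames give $L-Q\ge jQ/4$. So at most $\sum_i|L_i-Q|$ equations are not good, and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{hard}]
Divide the sizes in Lemma \ref{reduction} by $mQ$ to obtain $\p$. If the formula is satisfiable, then $H^*=\log m$. Suppose it is not, and put $x_i=L_i/Q$. For each $\varphi$ in Proposition \ref{balance}, convexity and $\varphi''(1)>0$ give a constant $c>0$ such that
\[
\varphi(x)-\varphi(1)-\varphi'(1)(x-1)\ge c\min\{|x-1|,(x-1)^2\}\qquad(x\ge0).
\]
The loads are integers and $\sum_ix_i=m$. So every assignment has
\begin{equation}\label{gap}
\sum_i\varphi(x_i)-m\varphi(1)\ge\frac c{Q^2}\sum_i|L_i-Q|\ge N^{-1-o(1)} .
\end{equation}
With $\varphi(x)=x\ln x$, this gives $H^*\le\log m-N^{-1-o(1)}/m$, uniformly in $m\ge m_0(N)$. An approximation with error below half of this gap decides satisfiability.

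For (i), take $\eps=1/\lceil N^{1+\gamma}\rceil$ and $m=\lceil\eps^{-\kappa}\rceil$. The running time would be $2^{O(N^{1-\gamma^2})}$. For (ii), take $m=2^{\lceil N^{1-\gamma/2}\rceil}$. Since $(1-\gamma/2)(1+\gamma)>1$, the error is small enough, and the running time would be $2^{O(N^{1-\gamma/2})}$. For (iii), take $m=\lceil N^{2/\gamma}\rceil$. The error is at most $N^{-2}/m$, and the running time would be polynomial in $N$.
\end{IEEEproof}

\section{The Proof of Corollary \ref{cor2}}\label{sec:renyi}

Remove the large items as in the proof of Theorem \ref{main}, a step that is valid for every convex cost. Then apply Proposition \ref{balance} with $\varphi(x)=\pm x^\beta$. This approximates the optimal value of $\sum_iq_i^\beta$ within $\eps\mu^\beta$. By Lemma \ref{stable}(c), that value is at least $m(\mu/2)^\beta$. So the relative error is $O(\eps/m)$, and hence the additive error in $H_\beta$ is $O(\eps/m)$. Dividing $\eps$ by a constant that depends on $\beta$ gives the upper bounds.

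For the lower bounds, (\ref{gap}) shows that the optimal values of $\sum_iq_i^\beta$ in the satisfiable and unsatisfiable cases differ by a relative amount of at least $N^{-1-o(1)}/m$. The proof of Theorem \ref{hard} then applies unchanged.

For the last assertion, take $\eps=\min\{1/2,m\delta\}$ in the upper bound and $\kappa=\theta/(1-\theta)$ in the lower bound. \hfill$\blacksquare$

\end{document}
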